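\documentclass[runningheads]{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Approximating minimum representations of\\ key Horn functions by one spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Key Horn minimization by one spanning tree}
\institute{}
\maketitle

\begin{abstract}
Key Horn functions are the pure Horn functions in which every body forces all variables. B\'erczi, Boros, \v{C}epek, Ku\v{c}era and Makino proved that their clause minimum and literal minimum representations can be approximated within logarithmic factors, using a separate algorithm for each measure. We give one short proof of both theorems. It uses an undirected minimum spanning tree on the bodies, where the weight of an edge is the size of the union of its ends. The resulting formula is within a factor of $\ln\delta+2$ of the optimum for clauses and within $\ln\delta+3$ for literals, where $\delta$ is the size of a smallest body.
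\end{abstract}

\section{Introduction}\label{sec:intro}

A Boolean function can be written as a conjunctive normal form (CNF) in many ways, and it is a basic problem to find a short one. The case of pure Horn CNFs has received particular attention. Their clauses are implications, each saying that a set of variables, the body, forces one further variable, the head. Such formulas also describe directed hypergraphs, closure systems and functional dependencies in databases. Common measures of their size include the number of bodies (B), the total area (TA), the number of clauses (C), the number of bodies plus clauses (BC), and the number of literals (L); see \cite{ADS86,BBCKM}. Each label also names the corresponding minimization problem.

Problem (B) is solvable in polynomial time \cite{Maier80}, but the others are NP-hard. For $n$ variables, (C) and (L) cannot even be approximated within $2^{\log^{1-o(1)}n}$ unless $\mathrm{P}=\mathrm{NP}$ \cite{BG14}. Hammer and Kogan \cite{HK93} obtained the ratios $n-1$ for (C) and $\binom n2$ for (L). Boros, \v{C}epek and Makino \cite{BCM26} recently lowered the first of these to $(\frac14+\varepsilon)n$ for every fixed $\varepsilon>0$.

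Much better ratios are possible for \emph{key Horn functions}, where every body forces all variables. This class contains the hydra functions of Sloan, Stasi and Tur\'an \cite{SST17}, for which (C) is already NP-hard \cite{K17}. Let $k$ be the largest size of a body, and let $\log$ be the binary logarithm. The two main results of B\'erczi, Boros, \v{C}epek, Ku\v{c}era and Makino \cite[Theorems 2 and 3]{BBCKM} are $O(\log k)$-approximations for key Horn functions, one for (C) and (BC), and one for (L). Table~\ref{tab:results} gives the exact ratios.

For (C), their algorithm computes a minimum weight in-arborescence on the bodies, and its weight is estimated in rounds that halve the number of components. Most of the work is needed for (L). There the natural weight of an arc is the least number of literals with which one body can be derived from another, and they show that this number is NP-hard to compute. They approximate it within $\frac{54}{17}$ by a shortest path computation for each pair of bodies, which takes three intermediate formulas and five propositions to justify. Then they repeat the halving argument with the new weights.

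In this paper we derive both results from a single construction. We give the edge between bodies $B$ and $B'$ the weight $|B\cup B'|$, take an ordinary minimum spanning tree, and direct it towards a smallest body. The analysis consists of one packing argument (Lemma~\ref{lem:pack}) and a standard property of Kruskal's algorithm (Lemma~\ref{lem:tree}). Cheapest derivations, their approximation, minimum arborescences and the halving rounds are not needed. The ratios also improve. They are expressed by the harmonic number $H_\delta=1+\frac12+\dots+\frac1\delta\le\ln\delta+1$, where $\delta$ is the \emph{smallest} size of a body.

\begin{table}[htbp]
\centering
\caption{Approximation ratios for key Horn functions of $n$ variables whose bodies have smallest size $\delta$ and largest size $k$. The right column never exceeds the middle one.}
\label{tab:results}
\renewcommand{\arraystretch}{1.4}
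\setlength{\tabcolsep}{7pt}
\begin{tabular}{|c|c|c|}
\hline
Measure & B\'erczi et al.\ \cite{BBCKM} & This paper\\
\hline
(C), (BC) & $\min\{\lceil\log n\rceil+1,\lceil\log k\rceil+2,k\}$ & $\min\{H_\delta+1,k\}$\\
\hline
(L) & $\min\{\frac{108}{17}\lceil\log k\rceil+2,k\}$ & $\min\{H_\delta+2,k\}$\\
\hline
\end{tabular}
\end{table}

Several ingredients come from \cite{BBCKM}: the shape of the output (an in-tree of bodies whose root implies everything), the use of forward chaining to find disjoint parts of an optimal formula, the elementary facts in Lemma~\ref{lem:basic}, and the cyclic formula of Lemma~\ref{lem:cycle}, which gives the term $k$. The pairing of tree edges with vertices in Lemma~\ref{lem:tree} is known in computational topology as the elder rule \cite[Chapter VII]{EH10}. Bounding the number of long connections at each scale and summing a harmonic series is familiar from the greedy algorithm for online Steiner trees \cite{AA93,IW91}. The new points are the symmetric weight $|B\cup B'|$ and the lower bound that matches it for clauses and literals at once. All statements that we use are proved below.

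Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:lower} proves the lower bounds. The algorithm and its analysis follow in Section~\ref{sec:approx}.

\section{Preliminaries}\label{sec:prelim}

Let $V$ be a set of $n$ variables. We identify a truth assignment with the set $Z\subseteq V$ of variables that have value $1$, and accordingly speak of the \emph{true sets} and \emph{false sets} of a function or a formula.

For $\emptyset\ne A\subseteq V$ and $v\in V\setminus A$, the \emph{pure Horn clause} with \emph{body} $A$ and \emph{head} $v$ is $v\vee\bigvee_{a\in A}\overline a$, written $A\to v$. A set $Z$ \emph{violates} this clause if $A\subseteq Z$ and $v\notin Z$. The conjunction of the clauses $A\to v$ over $v\in X$ is abbreviated $A\to X$. A \emph{representation} of a function is a conjunction of pure Horn clauses having the same true sets as the function. For $\Phi=\bigwedge_{i=1}^pA_i\to X_i$ with distinct bodies $A_i$ and non-empty sets $X_i$, the measures we consider are
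\begin{align*}
|\Phi|_{TA}&=\sum_{i=1}^p(|A_i|+|X_i|), & |\Phi|_C&=\sum_{i=1}^p|X_i|,\\
|\Phi|_{BC}&=p+|\Phi|_C, & |\Phi|_L&=\sum_{i=1}^p(|A_i|+1)|X_i|.
\end{align*}

Let $\cB$ be a non-empty family of non-empty proper subsets of $V$. It defines the \emph{key Horn function} $h_\cB=\bigwedge_{B\in\cB}B\to(V\setminus B)$. We call the members of $\cB$ \emph{keys}, to distinguish them from the bodies of other representations. Thus
\begin{equation}\label{eq:false}
Z\text{ is a false set of }h_\cB\iff Z\neq V\text{ and }Z\text{ contains a key}.
\end{equation}
Deleting a key that contains another one does not change $h_\cB$, so we assume that no key contains another. We number the keys $B_1,\dots,B_m$ so that their sizes $b_j=|B_j|$ satisfy
\[
\delta=b_1\le b_2\le\dots\le b_m=k.
\]
From now on, all representations are representations of $h_\cB$, and $OPT_*$ is their minimum size in the measure $*$. By \eqref{eq:false}, a formula whose bodies are keys is a representation provided that $V$ is its only true set containing a key.

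We use \emph{forward chaining} one variable at a time. Given a representation $\Phi$, start with a key $Z=B_j$. While $Z\ne V$, the set $Z$ is false by \eqref{eq:false}, so it violates some clause of $\Phi$. \emph{Fire} one such clause, that is, add its head to $Z$. Exactly $n-b_j$ clauses are fired, and they have distinct heads.

\section{Lower bounds}\label{sec:lower}

We begin with three facts that can be read off from \eqref{eq:false}.

\begin{lemma}\label{lem:basic}
In every representation $\Phi$,
(a) each body contains a key,
(b) each key is a body, and
(c) each variable outside $B_1$ is a head.
\end{lemma}
\begin{proof}
A body violates its own clause, so it is a false set. This gives (a). A key $B$ is a false set, so it contains a body $A$ of $\Phi$. By (a), $A$ contains a key, which can only be $B$. Hence $A=B$, which gives (b). For $v\notin B_1$ the set $V\setminus\{v\}$ is false, and a clause violated by it has head $v$. This gives (c). \qed
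\end{proof}

By (a) and (b), the keys are the minimal bodies of any representation, so we may take $\cB$ as the input. By (a) and (c), the formula $R=B_1\to(V\setminus B_1)$ satisfies
\begin{equation}\label{eq:root}
|R|_*\le OPT_*
\end{equation}
in every measure. If $m=1$, then $R$ is an optimal representation, so let $m\ge2$. By (b), $OPT_{BC}\ge m+OPT_C$. All formulas that we construct have only the $m$ keys as bodies. Hence any ratio that they achieve for (C) holds for (BC) too.

Let $G$ be the complete undirected graph on $\cB$ in which the edge $BB'$ has \emph{weight} $|B\cup B'|$. For $j=2,\dots,m$, let $s_j$ be the least $s$ such that $B_j$ is joined to one of $B_1,\dots,B_{j-1}$ by a path whose edges all have weight at most $s$. Every edge at $B_j$ has weight at least $b_j$, and the edge $B_jB_1$ is one of the paths in question. Therefore
\begin{equation}\label{eq:range}
b_j\le s_j\le|B_j\cup B_1|\le\min\{n,\,b_j+\delta\}.
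\end{equation}
For $t=1,\dots,\delta$ put
\[
J_t=\{j\in\{2,\dots,m\}\mid b_j+t\le s_j\}.
\]
The next lemma is the core of the proof.

\begin{lemma}\label{lem:pack}
For $t=1,\dots,\delta$ we have
\[
|J_t|\le\frac{OPT_C}{t}\qquad\text{and}\qquad\sum_{j\in J_t}(b_j+1)\le\frac{OPT_L}{t}.
\]
\end{lemma}
\begin{proof}
Let $\Phi$ be any representation. For $j\in J_t$, run forward chaining from $B_j$ and let $\Phi_j$ be the set of the first $t$ clauses fired. They exist because $b_j+t\le s_j\le n$. It suffices to show that every clause of $\Phi_j$ has at least $b_j+1$ literals and that the sets $\Phi_j$ are pairwise disjoint.

Let $A\to v$ be a clause of $\Phi_j$, and choose a key $B\subseteq A$ by Lemma~\ref{lem:basic}(a). Fewer than $t$ variables had been added to $B_j$ before this clause was fired, so
\[
|B_j\cup B|<b_j+t\le s_j.
\]
By the definition of $s_j$, the key $B$ is not among $B_1,\dots,B_{j-1}$. Hence $|A|\ge|B|\ge b_j$, which is the first assertion.

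Suppose that the same clause lies in $\Phi_i$ for some $i\in J_t$ with $i<j$. Then also
\[
|B_i\cup B|<b_i+t\le b_j+t\le s_j.
\]
So the path $B_j,B,B_i$ (a single edge if $B=B_j$) has only edges of weight less than $s_j$. This contradicts the definition of $s_j$. \qed
\end{proof}

\section{Approximability results}\label{sec:approx}

We first recall how the ratio $k$, and the ratio $2$ for (TA), are obtained in \cite{BBCKM}. Let $U$ be the union of the keys, put $B_{m+1}=B_1$, and define the cyclic formula
\[
\Gamma=\big(B_1\to(V\setminus U)\big)\wedge\bigwedge_{j=1}^mB_j\to(B_{j+1}\setminus B_j).
\]

\begin{lemma}\label{lem:cycle}
$\Gamma$ is a representation. It is within a factor of $k$ of the optimum for (C), (BC) and (L), and within a factor of $2$ for (TA).
\end{lemma}
\begin{proof}
A true set of $\Gamma$ that contains one key contains all keys and also $V\setminus U$, so it equals $V$. Thus $\Gamma$ is a representation.

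Let $\Phi$ be any representation. As $m\ge2$, we have $B_j\ne U$, so $B_j\cup(V\setminus U)$ is a false set and violates a clause $A_j\to v_j$ of $\Phi$. Here $v_j\in U$ and $A_j\cap U\subseteq B_j$. Since $A_j$ contains a key, in fact $A_j\cap U=B_j$, and so these $m$ clauses are distinct. Charge the clauses of $B_j\to(B_{j+1}\setminus B_j)$ to $A_j\to v_j$. For $v\notin U$, charge $B_1\to v$ to a clause of $\Phi$ with head $v$, which exists by Lemma~\ref{lem:basic}(c). Each clause of $\Phi$ is charged with at most $k$ clauses, none longer than itself. This gives the ratio $k$.

Finally, $|\Gamma|_{TA}\le2\sum_jb_j+|V\setminus U|$, while $|\Phi|_{TA}\ge\sum_jb_j+|V\setminus U|$ by Lemma~\ref{lem:basic}(b) and (c). \qed
\end{proof}

All the logarithmic ratios are achieved by the following procedure. Its first step is Kruskal's minimum spanning tree algorithm \cite{Kr56}.

\begin{center}
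\fbox{\begin{minipage}{0.94\linewidth}
\textbf{Procedure 1:} One formula for (C), (BC) and (L)
\begin{enumerate}
\item Start with the edgeless forest on $\cB$. Scan the edges of $G$ in order of non-decreasing weight, and add an edge whenever it joins two different components. Let $T$ be the resulting spanning tree.
\item Root $T$ at $B_1$. For $j\ge2$ let $P_j$ be the parent of $B_j$, and put
\[
\Phi_T=\bigwedge_{j=2}^mB_j\to(P_j\setminus B_j).
\]
\item Output $\Phi_T\wedge R$, where $R=B_1\to(V\setminus B_1)$.
\end{enumerate}
\end{minipage}}
\end{center}

The procedure runs in polynomial time. If a true set of the output contains a key, then it contains all ancestors of that key, including $B_1$, and so it equals $V$. Hence the output is a representation.

Let $u_j=|B_j\cup P_j|$ for $j=2,\dots,m$. These numbers are the edge weights of $T$, and $\Phi_T$ has exactly $u_j-b_j$ clauses with body $B_j$.

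\begin{lemma}\label{lem:tree}
The sequence $(u_2,\dots,u_m)$ is a permutation of $(s_2,\dots,s_m)$.
\end{lemma}
\begin{proof}
During Step 1, call a key a \emph{leader} if it has the least index in its current component. At first every key is a leader, and at the end only $B_1$ is. Each added edge makes exactly one key lose this status, permanently. This matches the edges of $T$ bijectively with $B_2,\dots,B_m$.

Consider the moment when exactly the edges of weight at most $s$ have been scanned. The components of the forest are then those of the subgraph of $G$ formed by all these edges. So $B_j$ is still a leader at that moment if and only if $s<s_j$. The edge matched with $B_j$ therefore has weight $s_j$. \qed
\end{proof}

\subsection{Minimizing clauses, and bodies plus clauses}

\begin{theorem}\label{thm:clauses}
Problems (C) and (BC) for key Horn functions can be approximated in polynomial time within the factor
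\[
\min\{H_\delta+1,k\}\le\min\{\lceil\log n\rceil+1,\lceil\log k\rceil+2,k\}.
\]
\end{theorem}
\begin{proof}
By \eqref{eq:range}, each $j\ge2$ lies in exactly $s_j-b_j$ of the sets $J_1,\dots,J_\delta$. Lemmas~\ref{lem:tree} and~\ref{lem:pack} give
\[
|\Phi_T|_C=\sum_{j=2}^m(u_j-b_j)=\sum_{j=2}^m(s_j-b_j)=\sum_{t=1}^\delta|J_t|\le H_\delta\,OPT_C.
\]
With \eqref{eq:root}, Procedure 1 has ratio at most $H_\delta+1$ for (C), and hence for (BC). Returning the smaller of its output and $\Gamma$ gives the factor $\min\{H_\delta+1,k\}$.

For the stated inequality, note that the terms $1/t$ with $2^i\le t<2^{i+1}$ sum to at most $1$, so $H_\delta\le\lceil\log(\delta+1)\rceil$. As $\delta+1\le n$ and $\delta+1\le2k$, we get $H_\delta\le\lceil\log n\rceil$ and $H_\delta\le\lceil\log k\rceil+1$. \qed
\end{proof}

\subsection{Minimizing literals}

The clauses of $\Phi_T$ with body $B_j$ have $(b_j+1)(u_j-b_j)$ literals in total. To apply Lemma~\ref{lem:tree}, we bound this product by a function of $u_j$ minus a function of $b_j$.

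\begin{theorem}\label{thm:literals}
Problem (L) for key Horn functions can be approximated in polynomial time within the factor
\[
\min\{H_\delta+2,k\}\le\min\{\tfrac{108}{17}\lceil\log k\rceil+2,k\}.
\]
\end{theorem}
\begin{proof}
Let $f(x)=1+2+\dots+x$. For integers $u\ge b\ge1$, the difference $f(u)-f(b)$ is the sum of the numbers $b+t$ over $t=1,\dots,u-b$, so it is at least $(b+1)(u-b)$. By Lemma~\ref{lem:tree} and \eqref{eq:range},
\[
|\Phi_T|_L\le\sum_{j=2}^m\big(f(u_j)-f(b_j)\big)=\sum_{j=2}^m\big(f(s_j)-f(b_j)\big)=\sum_{t=1}^\delta\sum_{j\in J_t}(b_j+t).
\]
Since $b_j\ge\delta$, we have $b_j+t\le(1+t/\delta)(b_j+1)$. Lemma~\ref{lem:pack} now yields
\[
|\Phi_T|_L\le\sum_{t=1}^\delta\Big(1+\frac t\delta\Big)\frac{OPT_L}{t}=(H_\delta+1)\,OPT_L.
\]
With \eqref{eq:root}, Procedure 1 has ratio at most $H_\delta+2$ for (L). Again we return the smaller of its output and $\Gamma$.

In the stated inequality both sides equal $1$ if $k=1$. If $k\ge2$, it follows from $H_\delta\le\lceil\log k\rceil+1\le2\lceil\log k\rceil$. \qed
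\end{proof}

\section{Conclusions}

One minimum spanning tree for the weights $|B\cup B'|$ gives a representation of a key Horn function that is within a logarithmic factor of the optimum for (C), (BC) and (L) simultaneously. Together with the cyclic formula, it recovers every approximation ratio of \cite{BBCKM}. The hardness of computing cheapest derivations and the gap example for strongly connected subgraphs, both also in \cite{BBCKM}, are separate results that we neither use nor reprove.

The guarantee of Procedure 1 depends only on the smallest key. In particular, a single key of bounded size ensures a constant ratio, however large the other keys are. We do not know whether a constant ratio can be achieved for all key Horn functions.

\end{document}
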